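\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}

\title{\bf Correlation functions and crossing symmetry in the limit of super minimal models and $su(2)$ cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sphere correlation functions of the $N=1$ minimal models, with any number of Neveu-Schwarz and Ramond primaries, converge as $c\to 3/2$. The limits are integrals of isomonodromic tau functions over the moduli space of flat $SU(2)$ connections. It follows that the $c=3/2$ theory of Fredenhagen and Wellig is crossing symmetric, and that its Ramond three-point functions agree with those obtained from super Liouville theory. The result extends to the extremal fields of all cosets $su(2)_k\times su(2)_l/su(2)_{k+l}$ with $k\to\infty$. There the integrand is $|\tau|^{2l}$, and the three-point functions are also limits of those of parafermionic Liouville theory. The proof rests on a bound for the matrix of minimal model conformal blocks that is uniform in the level.
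\end{abstract}

\tableofcontents

\section{Introduction}

A sequence of rational conformal field theories can have a limit with continuous spectrum. Runkel and Watts~\cite{RW} found the first example by following the structure constants of the unitary minimal models to $c=1$, and Schomerus~\cite{Sch} recovered the same constants from Liouville theory. Fredenhagen and Wellig~\cite{FW} extended both limits to $N=1$ supersymmetry, and matched the Neveu-Schwarz three-point functions at $c=\frac32$. They left open whether these data are crossing symmetric, and whether the three-point functions also match in the Ramond sector. Convergence of structure constants does not answer the first question, because a higher correlator is a sum of a growing number of conformal blocks, some of which approach degenerate representations.

More has since been learned about the bosonic theory. Gaberdiel and Suchanek~\cite{GaSu} interpreted it as a continuous orbifold of the $su(2)_1$ model. Ribault and Santachiara~\cite{RS} supported its crossing symmetry by analytic arguments and numerical tests. The work closest to ours is that of Gavrylenko and Santachiara~\cite{GS}. Starting from the limiting structure constants, they wrote the $c=1$ four-point function as an average of two Painlev\'e~VI tau functions over flat connections. They then proved crossing symmetry using the expansion of~\cite{GIL,ILT} and the connection constant of~\cite{ILP}. Higher correlators of this theory enter the string theory of~\cite{BERW}. To our knowledge, the convergence of general minimal model correlators beyond three points has not been proved even at $c=1$, and crossing symmetry at $c=\frac32$ has remained open. (The timelike $N=1$ theory of~\cite{MNT} has analytic structure constants and is a different model.)
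\medskip

We treat these questions for the diagonal coset models
\begin{equation}\label{coset}
\frac{su(2)_{p-2}\times su(2)_l}{su(2)_{p-2+l}}\ ,\qquad p\to\infty\ ,\qquad c\to\frac{3l}{l+2}\ .
\end{equation}
The cases $l=1,2$ are the Virasoro and the $N=1$ minimal models. We consider a family of primaries $\phi_\theta$ of weight $l\theta^2$, which comprises all Virasoro primaries for $l=1$ and all Neveu-Schwarz primaries for $l=2$. We prove that their $n$-point functions converge for every $n$, with limit
\begin{equation}\label{main}
\langle\phi_{\theta_1}(z_1)\cdots\phi_{\theta_n}(z_n)\rangle=\frac12\int_{\cM(\theta)}\dd\mu(\rho)\,|\tau_\theta(\rho;z)|^{2l}\ .
\end{equation}
Here $\cM(\theta)$ is the moduli space of flat $SU(2)$ connections on the punctured sphere, $\mu$ is its symplectic measure, and $\tau$ is the Schlesinger tau function in an explicit normalisation. For $l=2$ we also allow any number of Ramond fields, see~\eqref{super}.
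\medskip

The proof uses several known ideas. The models~\eqref{coset} can be built from $l$ consecutive Virasoro minimal models~\cite{CPSS,La}. Products of two tau functions are related to $N=1$ blocks~\cite{BS}, and tau functions arise from coset relations at large level~\cite{Ne,BFT}. Wilson loops at large level become trace functions in action-angle coordinates~\cite{MP,De}. We identify the tau function by inserting two degenerate fields, following~\cite{ILT}.

The new step is to regard all blocks of a Virasoro minimal model as one matrix, and to bound its operator norm uniformly in $p$. The matrix then converges locally to multiplication by $\tau$, and the limit can be taken in products of such matrices. No connection constant is needed.
\medskip

Section~2 derives the limit of the correlators from two propositions on this matrix. Section~3 compares the result with super and parafermionic Liouville theory, and section~4 states what remains open. The two propositions are proved in appendices~A and~B. Appendix~C concerns the special functions.

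\section{Limit of coset minimal models}

\subsection{Preliminaries}\label{prelim}

We first state the facts about rational models that we use. Let $L_p(r)$, $1\le r\le p-1$, be the integrable $su(2)$ module of level $p-2$ with $r$ ground states. We put $z_n=\infty$ and write $X$ for the configuration space of the other points. For $r=(r_1,\dots,r_n)$, let $V_p(r)$ be the space of $su(2)$ conformal blocks, viewed as flat sections over the universal cover of $X$.

The space $V_p(r)$ has an inner product for which the monodromy is unitary. A \emph{channel} is a decomposition of the punctured sphere into pairs of pants. It is described by a tree with vertices $v$ and $n-3$ internal edges $e$. Each channel gives an orthonormal basis $e_a$, indexed by the internal labels $a=(a_e)$ allowed by the fusion rules. The normalisation is such that $\sum_a e_a\bar e_a$ is the diagonal WZW correlator of unit-normalised fields. Monodromies and changes of channel are computed by the recoupling theory of the Kauffman bracket at $A=\pm e^{i\pi/2p}$~\cite{TK,AU}; the sign of $A$ is immaterial for closed loops on a planar surface. We take $e_a$ to be a positive multiple of the standard trivalent graph of~\cite{MV}.

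A coset primary $\phi_{rs}$ defines an isometric embedding $L_{p+l}(s)\to L_p(r)\otimes L_{l+2}(j)$~\cite{GKO}. Restricting a product of blocks along these embeddings gives a map
\begin{equation}
\cB(z):\ V_p(r)\otimes V_{l+2}(j)\longrightarrow V_{p+l}(s)\ ,
\end{equation}
holomorphic on the cover of $X$. Its matrix elements are the normalised coset blocks. The correlator of unit-normalised fields in the diagonal coset model is its squared Hilbert-Schmidt norm (see~\cite{Ga}, section~6),
\begin{equation}\label{HS}
\langle\phi_{r_1s_1}(z_1)\cdots\phi_{r_ns_n}(z_n)\rangle=\|\cB(z)\|^2_{\HS}\ .
\end{equation}

For $l=1$ the label $j_i$ is $1$ or $2$ according as $m_i=r_i-s_i$ is even or odd. If $\sum m_i$ is even, $V_3(j)$ is spanned by a unit vector $\chi$. We write
\begin{equation}
B_m(z)=\cB(z)(\,\cdot\otimes\chi):\ V_p(r)\longrightarrow V_{p+1}(r-m)\ .
\end{equation}
In any channel its matrix elements are
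\begin{equation}\label{entries}
(B_m)_{a'a}=\Big(\prod_v c_v\Big)\,\mathcal F_{aa'}(z)\ ,\qquad |c_v|^2=|D_v|\ .
\end{equation}
Here $\mathcal F_{aa'}$ is the Virasoro block with internal Kac labels $(a_e,a'_e)$, and $D_v$ is the Dotsenko-Fateev structure constant~\cite{DF} at the vertex $v$. The conformal weights are
\begin{equation}\label{weights}
h_{aa'}=\frac{(a-ta')^2-(1-t)^2}{4t}\ge0\ ,\qquad t=\frac p{p+1}\ .
\end{equation}

In appendix~A.1 of~\cite{FW}, $D$ is written as a ratio of $\Upsilon$ functions of $t$ and of the three numbers $2\theta_i=r_i-ts_i$. That formula shows that $|D|\to|C|$ as $t\to1$, uniformly for $\theta_i$ in compact subsets of $\mathbb R\setminus\frac12\mathbb Z$, where
\begin{equation}\label{C}
C(\theta_1,\theta_2,\theta_3)=\frac{\prod_{\pm,\pm}\Xi(\theta_1\pm\theta_2\pm\theta_3)}{\Xi(2\theta_1)\,\Xi(2\theta_2)\,\Xi(2\theta_3)}\ ,\qquad \Xi(u)=\Upsilon(1-u|1)\ .
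\end{equation}
The fusion rules turn into the step function $P(\theta_1,\theta_2,\theta_3)$ of~\cite{FW}. It is $1$ if there are three $SU(2)$ matrices with traces $2\cos2\pi\theta_i$ and product $1$, and it is $0$ otherwise. Where $P=1$ we have $C\ge0$ (appendix~C).

\subsection{Spectrum}

We call $\phi_{rs}$ \emph{extremal} if $r-s=lm$ with $m\in\mathbb Z$, and $j=1$ for even $m$, $j=l+1$ for odd $m$. If $m$ is fixed and $r/p\to x\in(0,1)$, its weight has the limit
\begin{equation}
\frac{((p+l)r-ps)^2-l^2}{4lp(p+l)}\ \longrightarrow\ l\theta^2\ ,\qquad\theta=\frac{m+x}2\ .
\end{equation}
The field identification $(r,s)\sim(p-r,p+l-s)$ sends $(m,x)$ to $(-1-m,1-x)$, and $\theta$ to $-\theta$. In a correlator of extremal fields we may therefore assume that $\sum m_i$ is even. The correlator then vanishes unless $\sum(r_i-1)$ is even.

We define the limiting fields as in~\cite{RW,FW}. The field $\phi_\theta$ is $2/p$ times the average of $\phi_{r,r-lm}$ over $r/p$ in a small window at $x$, and sphere correlators are multiplied by $(p/2)^3$. One first sends $p\to\infty$ and then shrinks the window. An $n$-point function thus acquires the factor $(2/p)^{n-3}$. For $l=2$ these are the fields $\phi_d$ of~\cite{FW}, with $d=4\theta$.

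\subsection{Tau functions and the main result}\label{tau}

For $\theta_i\in\mathbb R\setminus\frac12\mathbb Z$ let
\begin{equation}
\cM(\theta)=\big\{M_i\in SU(2)\ \big|\ \tr M_i=2\cos2\pi\theta_i\,,\ M_1\cdots M_n=1\big\}\big/SU(2)\ .
\end{equation}
A channel provides action-angle coordinates $(\sigma_e,\eta_e)$ on the part of $\cM(\theta)$ where the connection is irreducible on each pair of pants~\cite{Go}. The holonomy along the $e$-th cut has trace $2\cos2\pi\sigma_e$, with $0<\sigma_e<\frac12$. The angle $\eta_e\in\mathbb R/2\pi\mathbb Z$ twists the gluing along this cut by $\mathrm{diag}(e^{i\eta_e/2},e^{-i\eta_e/2})$ in the eigenbasis of the holonomy. We normalise the symplectic measure as
\begin{equation}
\dd\mu=\prod_e\frac{\dd\sigma_e\,\dd\eta_e}{\pi}\ .
\end{equation}
For $n=3$ the space $\cM(\theta)$ is empty or a point of mass one.

To $\rho\in\cM(\theta)$ one associates the Fuchsian system $\partial_wY=Y\sum_{i<n}A_i/(w-z_i)$ with monodromy $\rho$, whose residues have eigenvalues $\pm\theta_1,\dots,\pm\theta_n$. Its tau function~\cite{JMU} is defined up to a constant by
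\begin{equation}\label{JMU}
\partial_{z_i}\log\tau_\theta(\rho;z)=\sum_{j\neq i}\frac{\tr A_iA_j}{z_i-z_j}\ .
\end{equation}
We fix the modulus of the constant by requiring
\begin{equation}\label{norm}
|\tau_\theta|^2\ \sim\ \prod_vC_v\ \prod_e|q_e|^{2(\sigma_e^2-H_e)}\qquad\text{as all }q_e\to0\ .
\end{equation}
Here $q_e$ are the sewing parameters of the channel (appendix~\ref{expansion}), and $H_e$ is the sum of the $\theta_i^2$ separated from $\infty$ by the cut $e$. The factor $C_v$ is~\eqref{C} evaluated on the three values $\theta_i$ or $\sigma_e$ that meet at $v$. Appendix~B shows that for almost every $\rho$ the tau function exists and has asymptotics of this form.

\begin{theorem}
Let $l\ge1$ and $n\ge4$. Let $m_i$ be integers with even sum. Let $r_i=r_i(p)$ be labels with $\sum(r_i-1)$ even and $r_i/p\to x_i\in(0,1)$, and put $\theta_i=(m_i+x_i)/2$. Then
\begin{equation}\label{thm}
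\lim_{p\to\infty}\Big(\frac2p\Big)^{n-3}\Big\langle\prod_{i=1}^n\phi_{r_i,r_i-lm_i}(z_i)\Big\rangle=\int_{\cM(\theta)}\dd\mu\,|\tau_\theta(\rho;z)|^{2l}\ ,
\end{equation}
locally uniformly on $X$. For almost every $\rho$, the function $|\tau_\theta|$ is independent of the channel used in~\eqref{norm}. Equation~\eqref{thm} also holds for $n=3$ away from the jumps of $P$, where it gives the structure constant $PC^l$.
\end{theorem}

Since~\eqref{thm} holds along every admissible sequence of labels, the convergence is locally uniform in $x$ and the limit is continuous in $x$. Asymptotically, half of the labels in a product of windows have $\sum(r_i-1)$ even. Averaging therefore gives~\eqref{main}.

\subsection{Reduction to Virasoro blocks}\label{reduction}

We keep the assumptions of the theorem on $m$ and $r$.

\begin{proposition}\label{bound}
On each compact subset of $X$, the operator norm $\|B_m(z)\|$ is bounded uniformly in $p$.
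\end{proposition}

Fix a channel. The points $a/p$ lie on a lattice of spacing $2/p$, and in the limit they fill the polytope $\Delta\subset[0,1]^{n-3}$ cut out by the fusion rules. Let $y$ be an interior point of $\Delta$, and choose allowed labels $a^0$ with $a^0/p\to y$. We embed $V_p(r)$ isometrically in $L^2(\mathbb T^{n-3})$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ of unit mass, by
\begin{equation}\label{embed}
e_{a^0+2k}\longmapsto e^{ik\cdot\eta}\ .
\end{equation}
We treat $V_{p+1}(r-m)$ in the same way, with a base label at a fixed offset from $a^0$, and extend operators by zero. Let $\rho_{y,\eta}\in\cM(x/2)$ be the point with coordinates $(y/2,\eta)$. The origin of the angles is fixed in appendix~\ref{monodromy} and depends only on $x$ and $y$. We identify $\cM(x/2)$ with $\cM(\theta)$ by $M_i\mapsto(-1)^{m_i}M_i$.

\begin{proposition}\label{local}
Every sequence $p\to\infty$ has a subsequence along which $B_m(z)$ converges strongly, for all $z$, to multiplication by a function $f(\eta;z)$ with $|f(\eta;z)|=|\tau_\theta(\rho_{y,\eta};z)|$.
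\end{proposition}

We now deduce the theorem. Take integer vectors $m^1,\dots,m^l$, each with even sum, and put $\theta^k=(m^k+x)/2$. Compose the corresponding maps at the consecutive levels $p,\dots,p+l-1$. Then
\begin{equation}\label{product}
\lim_{p\to\infty}\Big(\frac2p\Big)^{n-3}\|B_{m^l}\cdots B_{m^1}\|_{\HS}^2=\int_{\cM(x/2)}\dd\mu\,\prod_{k=1}^l|\tau_{\theta^k}|^2\ .
\end{equation}
To see this, write the squared norm as $\sum_a\|B_{m^l}\cdots B_{m^1}e_a\|^2$. Products of uniformly bounded, strongly convergent operators converge strongly. So when $a/p$ tends to an interior point $y$, the summand tends to the average of $\prod_k|\tau_{\theta^k}|^2$ over $\eta$. This value is the same for all subsequences. The summands are uniformly bounded by proposition~\ref{bound}, and the boundary of $\Delta$ has measure zero. Dominated convergence gives~\eqref{product}, because $\prod_e\dd y_e\dd\eta_e/2\pi=\dd\mu$. Cauchy's estimate gives equicontinuity in $z$, so the convergence is locally uniform. For $n=3$ the maps are numbers, and~\eqref{product} follows from~\eqref{entries} and~\eqref{C}.

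Next we show that for extremal fields
\begin{equation}\label{factor}
\cB=B_m\cdots B_m\qquad(l\text{ factors})
\end{equation}
up to a phase. This is a chiral form of the relations in~\cite{CPSS,La}. Composing the $l$ Virasoro embeddings at one point gives an embedding of $L_{p+l}(r-lm)$ in $L_p(r)\otimes L_3(j)^{\otimes l}$. Since $L_p(r)$ is irreducible, a highest weight vector of this tensor product is determined by its component $v_r\otimes\xi$ along the highest weight vector $v_r$. In our case $\xi$ has $J^3_0=-lm/2$ and, by~\eqref{weights}, $L_0=lm^2/4$.

At level one, $L_0\ge(J_0^3)^2$, with equality for exactly one state of each allowed charge. By convexity, $\xi$ is therefore the only state with its quantum numbers. The level $l$ submodule generated by the product of highest weight vectors contains such a state, namely an affine Weyl image of its highest weight vector. Hence the composite embedding lands in the product of $L_p(r)$ with this submodule, and it is the embedding of the extremal primary. Finally, $\chi^{\otimes l}$ restricts to a unit block at level $l$, because each of its vertices has a vacuum leg and is normalised by a two-point function. This proves~\eqref{factor}. Together with~\eqref{HS} and~\eqref{product} it gives~\eqref{thm}.

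For the independence of the channel, let $F(W)$ be a polynomial in the Wilson loops $W_\gamma$ of appendix~\ref{wilson}. In the embedding~\eqref{embed}, $W_\gamma$ converges strongly to $\tr\rho_{y,\eta}(\gamma)$ (appendix~\ref{monodromy}). The argument for~\eqref{product} then gives
\begin{equation}
(2/p)^{n-3}\,\mathrm{Tr}\big(B_m^\dagger B_mF(W)\big)\longrightarrow\int\dd\mu\,|\tau_\theta|^2\,F(\tr\rho)\ ,
\end{equation}
and the same statement with $B_m^\dagger B_m$ and $|\tau_\theta|^2$ omitted. The left sides do not refer to a channel. By the Stone-Weierstrass theorem, neither do the measures $\dd\mu$ and $|\tau_\theta|^2\dd\mu$. This completes the proof of the theorem.

\subsection{Ramond fields}\label{ramond}

Let $l=2$, and let $2\nu\ge2$ of the fields be Ramond primaries, which have $r_i-s_i$ odd and $j_i=2$. We let $p$ run over odd integers, so that the field identification has no fixed point. The limiting label of a field is $d=r-s+2x$. Suppose first that $\sum(r_i-1)$ is even, and write
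\begin{equation}
r_i-s_i=m_i+m_i'\ ,\qquad\varepsilon_i=m_i-m_i'=\begin{cases}0&\text{Neveu-Schwarz}\\ \pm1&\text{Ramond}\ .\end{cases}
\end{equation}
There are $2^{2\nu-1}$ choices of $\varepsilon$ for which $\sum m_i$, and hence $\sum m'_i$, is even.

The proof of~\eqref{factor} applies again. At a Ramond point, $\xi$ is the only state of $L_3(1)\otimes L_3(2)$ with charge $-(m+m')/2$ and weight $(m^2+m'^2)/4$. It lies in the copy of $L_4(2)$ that accompanies the Ising spin field. Up to a phase we get
\begin{equation}\label{Rfactor}
B_{m'}B_m=\cB(\,\cdot\otimes\psi_\varepsilon)\ ,
\end{equation}
where $\psi_\varepsilon(z)\in V_4(j)$ is the restriction of the product of the two level one blocks. By~\eqref{HS} for the Ising model, $\|\psi_\varepsilon\|^2=I(z)$. Here $I(z)>0$ is the correlator of unit-normalised Ising spin fields at the Ramond points. We claim that
\begin{equation}\label{frame}
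\sum_{\varepsilon:\ \sum m_i\text{ even}}\psi_\varepsilon\psi_\varepsilon^\dagger=2^\nu I(z)\,\mathbf 1\ .
\end{equation}

Take a curve around two Ramond points. The level one modules on this curve are $L_3(1)^{\otimes2}$ or $L_3(2)^{\otimes2}$. Reversing $\varepsilon$ at both points composes the vertex inside the curve with the exchange of the two tensor factors. Each of these tensor squares has two irreducible components under $su(2)_2\times\text{Ising}$, with level two labels $1$ and $3$. The exchange acts on them with opposite signs, as one sees on their ground states. So, up to a phase, $\psi_\varepsilon$ is replaced by $\Gamma\psi_\varepsilon$, where $\Gamma=\pm1$ records the level two label on the curve.

It follows that the left side of~\eqref{frame} commutes with all such $\Gamma$. These operators are the Majorana bilinears on the chiral spinor $V_4(j)$ of dimension $2^{\nu-1}$, and they act irreducibly~\cite{NW}. The sum is thus a multiple of the identity. Its trace is $2^{2\nu-1}I$, which proves~\eqref{frame}.

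From~\eqref{Rfactor} and~\eqref{frame} we obtain
\begin{equation}\label{BB}
\cB\cB^\dagger=\frac1{2^\nu I}\sum_{\varepsilon:\ \sum m_i\text{ even}}(B_{m'}B_m)(B_{m'}B_m)^\dagger\ ,
\end{equation}
and~\eqref{product} gives the limit of the trace of each term. If $\sum(r_i-1)$ is odd, we first apply the field identification to one Ramond field. As $p$ is odd, this makes the sum even. It sends $m_i\to-1-m_i$ and $\theta_i\to-\theta_i$ at that point, so these labels produce the terms with $\sum m_i$ odd. After averaging over the windows, all $2^{2\nu}$ sign choices occur:
\begin{equation}\label{super}
\boxed{\ \Big\langle\prod_{i=1}^n\phi_{d_i}(z_i)\Big\rangle=\frac{1}{2^{\nu+1}I(z)}\sum_\varepsilon\int_{\cM(\frac{d+\varepsilon}4)}\dd\mu\ \Big|\tau_{\frac{d+\varepsilon}4}(\rho;z)\,\tau_{\frac{d-\varepsilon}4}(\rho';z)\Big|^2\ }
\end{equation}
Here $\rho'$ is $\rho$ with the sign of $M_i$ reversed at the Ramond points. With $I=1$ the formula also covers $\nu=0$.

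\subsection{Crossing symmetry}

The limits~\eqref{main} and~\eqref{super} are single valued and symmetric under permutations of the fields, because the correlators at finite $p$ are. To conclude that the structure constants of~\cite{FW} solve the crossing equations, we must show that the limit commutes with the expansion in superconformal blocks.

Consider four Neveu-Schwarz fields at $0,q,1,\infty$ with $0<|q|<1$. By~\eqref{factor} and proposition~\ref{bound}, all matrix elements $\cB_{a'a}$ are uniformly bounded on a circle of radius $R$, where $|q|<R<1$. By Cauchy's estimate, the term of intermediate weight $h$ in $\cB_{a'a}(q)$ is at most $\mathrm{const}\cdot(|q|/R)^h$. The lowest weight grows quadratically with $a-a'$, uniformly in $p$. The sums over $a-a'$ and over levels thus converge uniformly in $a$ and $p$.

Each single term converges in modulus when $a/p$ tends to an interior point of $\Delta$. Indeed the structure constants converge by~\cite{FW}, and the Neveu-Schwarz Kac determinant at $c=\frac32$ vanishes only for $d\in2\mathbb Z$. Dominated convergence, with $d=a-a'+2y$ and the identification $d\sim-d$, gives
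\begin{equation}\label{crossing}
\frac14\int_0^\infty\!\dd d\,\Big(P_{12d}P_{34d}\,D^{\rm NS}_{12d}D^{\rm NS}_{34d}\,|\mathcal F^{\rm e}_d(q)|^2+\tilde P_{12d}\tilde P_{34d}\,\tilde D^{\rm NS}_{12d}\tilde D^{\rm NS}_{34d}\,|\mathcal F^{\rm o}_d(q)|^2\Big)=\frac12\int\dd\mu\,|\tau|^4\ .
\end{equation}
Here $D^{\rm NS}$ and $\tilde D^{\rm NS}$ are the limiting constants of~\cite{FW}, $P_{12d}=P(\frac{d_1}4,\frac{d_2}4,\frac d4)$ and $\tilde P_{12d}=P(\frac{d_1}4,\frac{d_2}4,\frac{d+2}4)$. The functions $\mathcal F^{\rm e}$ and $\mathcal F^{\rm o}$ are the even and odd $c=\frac32$ blocks, each with leading coefficient one. The same holds in the other channels with the same right side. This is crossing symmetry.

The argument extends to more points by the estimate~\eqref{cauchy}. It extends to Ramond fields because~\eqref{BB} bounds $\cB$ there, and its case $n=3$ gives the convergence of the structure constants.

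One can check~\eqref{crossing} against the explicit constants of~\cite{FW}. The expansion~\eqref{fourier} writes $\tau$ as a sum over internal momenta with unit spacing. In $\tau^2$, the square of the term with momentum $\sigma=d/4$ gives $D^{\rm NS}=C^2$. The product of the terms with momenta $\sigma\pm\frac12$ occurs twice, and gives
\begin{equation}
|\tilde D^{\rm NS}|=2\,C(\theta_1,\theta_2,\sigma+\tfrac12)\,C(\theta_1,\theta_2,\sigma-\tfrac12)\ .
\end{equation}
Both agree with~\cite{FW}. In particular, \eqref{Xishift} produces the prefactor $1/h=1/(2\sigma^2)$ found there.

\section{Limit of Liouville theories}

\subsection{Super Liouville theory: Ramond sector}

Take $n=3$ in~\eqref{super}, with Ramond fields at the second and third point, and put $\theta_i=d_i/4$. The choices $\varepsilon$ and $-\varepsilon$ contribute equally. Omitting the coordinate dependence, we find
\begin{equation}\label{R3}
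\langle\phi^{\rm NS}_{d_1}\phi^{\rm R}_{d_2}\phi^{\rm R}_{d_3}\rangle=\frac12\sum_\pm (PC)(\theta_1,\theta_2\pm\tfrac14,\theta_3+\tfrac14)\ C(\theta_1,\theta_2\mp\tfrac14,\theta_3-\tfrac14)\ .
\end{equation}
For the upper sign, the arguments $\pm\theta_1+\theta_2+\theta_3$ in the numerator of~\eqref{C} are shifted by $+\frac12$ in one factor and by $-\frac12$ in the other. The remaining two numerator factors appear squared. For the lower sign the two pairs exchange roles. In both cases the denominator is $\Xi(2\theta_1)^2\prod_\pm\Xi(2\theta_2\pm\frac12)\Xi(2\theta_3\pm\frac12)$.

With Liouville momenta $p_i=2\theta_i$, these two terms are exactly the $b\to i$ limits of the super Liouville constants $C^{\rm R}$ and $\tilde C^{\rm R}$ computed in section~3.3 of~\cite{FW}, including the step functions and the factor $\frac12$. The Liouville three-point function is their sum. The two limits therefore agree in the Ramond sector.

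\subsection{Parafermionic Liouville theory}

The $\mathbb Z_l$ parafermionic Liouville theory has $c=\frac{3l}{l+2}+\frac{6Q^2}l$, with $Q=b+b^{-1}$. Its exponential fields with $\alpha=\frac Q2+il\theta$ have weight $\frac{Q^2}{4l}+l\theta^2$. Their three-point function, due to Bershtein, Fateev and Litvinov~\cite{BFL}, is
\begin{equation}
C^{(l)}(\alpha_i)=K_0\,K^{\frac{Q-\Sigma}b}\,\frac{\prod_i\Upsilon^{(l)}(2\alpha_i)}{\Upsilon^{(l)}(\Sigma-Q)\prod_i\Upsilon^{(l)}(\Sigma-2\alpha_i)}\ ,\qquad\Upsilon^{(l)}(u)=\prod_{j=0}^{l-1}\Upsilon\Big(\frac{u+jQ}l\Big|b\Big)\ .
\end{equation}
Here $\Sigma=\sum\alpha_i$, and $K_0,K$ do not depend on the momenta.

We let $b\to i$ with $\epsilon=2\pi iQ/b\to0^+$. For real non-integer $u$ with fractional part $\{u\}$, one has~\cite{FS,FW}
\begin{equation}\label{asy}
\Upsilon(iu+\kappa Q|b)\sim\tfrac12\,e^{-\frac1\epsilon(\lambda(u)-\frac{\pi^2}2)}\,e^{\frac{i\pi u^2}2}\,e^{-i\pi(u+1-2\kappa)(\{u\}-\frac12)}\,\Xi(u)^{-1}\ ,
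\end{equation}
where $\lambda(u)=2\pi^2(\{u\}-\frac12)^2$. The real exponentials in $C^{(l)}$ combine to $e^{-lF/\epsilon}$, with
\begin{equation}
F=\sum_i\lambda(2\theta_i)-\sum_{\pm,\pm}\lambda(\theta_1\pm\theta_2\pm\theta_3)+\frac{\pi^2}2\ .
\end{equation}
By appendix~C of~\cite{FW}, $F$ vanishes where $P=1$ and is positive elsewhere.

It remains to collect the phases. The factors $e^{i\pi u^2/2}$ cancel between numerator and denominator. The terms $u(\{u\}-\frac12)$ add up to a multiple of $\sum_i\theta_i\partial F/\partial\theta_i$, which vanishes in the interior of the region $P=1$. The sum of $1-2\kappa$ over $j$ is $-1$ for each $\Upsilon^{(l)}$ in the numerator and $0$ for each one in the denominator. Away from the jumps of $P$ we conclude that, for generic $\theta_i$,
\begin{equation}
\frac{C^{(l)}(\alpha_i)}{N_0\prod_iN(\theta_i)}\longrightarrow P\,C^l\ ,\qquad N(\theta)=K^{-il\theta/b}\,e^{i\pi(\{2\theta\}-\frac12)}\ ,
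\end{equation}
with $N_0$ independent of the momenta.

The limit is even in each $\theta_i$, and $N(\theta)N(-\theta)=1$. After the fields are divided by $N(\theta)$, their two-point function thus becomes a constant multiple of $\delta(\theta+\theta')+\delta(\theta-\theta')$. The two remaining constants are absorbed by a common rescaling of the fields and a rescaling of the sphere correlators. So for every $l$ we recover the two- and three-point functions of the extremal coset fields.

\section{Summary and outlook}

We have proved that the sphere correlators of primary fields in the $N=1$ minimal models converge, and found the limit~\eqref{super} in closed form. This establishes crossing symmetry of the $c=\frac32$ theory of~\cite{FW}, and completes the comparison of its three-point functions with super Liouville theory. The theory is the second member of a series with $c=3l/(l+2)$, in which the extremal correlators are the moments of a single function $|\tau|^2$ on the moduli space of flat connections.

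Some restrictions remain. On the Liouville side we have taken the limit only of two- and three-point functions. Higher correlators would need estimates at complex central charge, where the unitarity used in appendix~A is not available. For $l\ge3$ our external fields are extremal, and for Ramond fields we took $p$ odd. We have not considered boundaries or higher genus.

It is natural to expect a formula like~\eqref{main} for cosets of higher rank. The maximum principle of appendix~A does not depend on the rank. The difficulty is that the moduli space of a pair of pants is then no longer a point, so the three-point functions would themselves be integrals.

\appendix

\section{A uniform bound on conformal blocks}

We prove proposition~\ref{bound}, writing $B=B_m$. For use in appendix~B we also allow two additional fields with $(r,s)=(1,2)$, which we call \emph{probes}. They do not change the source space $V_p(r)$. When they are present, their positions are included among the coordinates of $X$. Constants are independent of $p$ throughout.

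We shall often use Vitali's theorem. If a locally bounded sequence of holomorphic functions on the cover of $X$ converges on an open set, it converges locally uniformly everywhere. This holds for functions with values in a Hilbert space. It also holds for convergence to zero in operator norm, as one sees by taking matrix elements between arbitrary sequences of unit vectors.

\subsection{Expansion in a channel}\label{expansion}

With the root at $\infty$, a channel is a rooted binary tree. Attach a parameter $q_e$ to each internal edge, and attach to each vertex the product of the $q_e$ between it and the root. Let $z_i$ be the sum of these products over the vertices at which the path from the root to the leaf $i$ turns right. For $0<|q_e|\le R=\frac14$ the points $z_i$ are distinct. Up to translations and rescalings they fill an open subset of $X$. On the corresponding sheet of the cover,
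\begin{equation}\label{series}
B_{a'a}=\sum_{N_e\ge0}\beta_{a'a,N}\prod_eq_e^{h_e+N_e-H_e}\ ,\qquad h_e=h_{a_ea'_e}\ ,
\end{equation}
where $H_e$ is the sum of the external weights beyond $e$, and $\beta_{a'a,0}=\prod_vc_v$ up to a phase. The series converges for $|q_e|\le R$ because $B$ is holomorphic.

Suppose that $\|B\|\le S$ on the torus $|q_e|=R$. Cauchy's estimate bounds each term of~\eqref{series} by
\begin{equation}\label{cauchy}
S\prod_e(|q_e|/R)^{h_e+N_e-H_e}\ .
\end{equation}
Put $\delta=a-a'$. From~\eqref{weights} we get $h_e\ge\max(0,|\delta_e|-3)$. The terms with given $\delta$ and $N$ form a matrix $B^{\delta,N}$ with a single non-zero diagonal, whose norm is its largest entry. On the region $R/4\le|q_e|\le R/2$, which we call the \emph{core} of the channel, we obtain
\begin{equation}\label{decay}
\|B^{\delta,N}\|\le\mathrm{const}\cdot S\,2^{-|\delta|-|N|}\ ,
\end{equation}
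where $|\delta|=\sum|\delta_e|$ and $|N|=\sum N_e$.

\subsection{The maximum principle}

Monodromy acts on $B$ by unitary operators from both sides. Hence $\log\|B\|$ is a single valued plurisubharmonic function on $X$. Choose a fixed $K$ larger than the sum of all external weights, and put
\begin{equation}
u(z)=\|B(z)\|\prod_{i<j}|z_i-z_j|^K\ ,
\end{equation}
with the product over the finite points. Since intermediate weights are non-negative, $u$ is bounded near a generic point of each diagonal $z_i=z_j$. Plurisubharmonic functions extend across a hypersurface near which they are bounded above, and across analytic sets of codimension two~\cite{GR}. So $\log u$ extends to the whole affine space.

Let $S_p$ be the maximum of $u$ on the torus $\{|z_j|=j\}$, which is a compact subset of $X$. By the maximum principle, $u\le S_p$ on the unit polydisc. Moreover $u$ is homogeneous, with a non-negative degree that is bounded in $p$. Therefore
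\begin{equation}
\tilde B=B/S_p
\end{equation}
is locally bounded on $X$, uniformly in $p$. It remains to bound $S_p$. We suppose that $S_p\to\infty$ along a subsequence, and show that $\|\tilde B\|\to0$ locally uniformly. This contradicts the definition of $S_p$.

\subsection{Labels away from the degenerate values}

Let $T$ be a channel of the $n$-punctured sphere. If probes are present, we extend it by fusing them first, one after the other, with the field at $z_1$. Let $\Pi_\kappa$ be the projector in $V_p(r)$ onto the labels with $\kappa\le a_e/p\le1-\kappa$ for all $e$, where $\kappa>0$.

Fix $\delta$ and $N$. For these labels, the numbers $a_e-ta_e'=\delta_e+a'_e/(p+1)$ stay in a compact subset of $\mathbb R\setminus\mathbb Z$ for large $p$. The constants $D_v$ are then bounded, by section~\ref{prelim}. A vertex with a probe couples the values $d$ and $d-t$ of $r-ts$, and has~\cite{DF}
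\begin{equation}
|D|^2=|\gamma(t)\gamma(2-2t)\gamma(d)\gamma(t-d)|\ ,\qquad\gamma(u)=\Gamma(u)/\Gamma(1-u)\ ,
\end{equation}
which tends to $\frac12$. The level $N$ coefficient of a Virasoro block is a polynomial in the weights and in $c$, divided by Kac determinants. At $c=1$ these vanish only for $2\sqrt h\in\mathbb Z$. So $\beta_{a'a,N}$ is bounded on the range of $\Pi_\kappa$.

After division by $S_p$, each $\tilde B^{\delta,N}\Pi_\kappa$ tends to zero. By~\eqref{decay}, $\|\tilde B\,\Pi_\kappa\|\to0$ on the core, and by Vitali's theorem this holds locally uniformly everywhere. Now define the non-negative operator
\begin{equation}
Z_T\,e_a=\prod_e4\sin^2(\pi a_e/p)\ e_a\ .
\end{equation}
We have $\|Z_T(1-\Pi_\kappa)\|\le\mathrm{const}\cdot\kappa^2$. Since $\kappa$ is arbitrary,
\begin{equation}\label{BZ}
\|\tilde B\,Z_T\|\longrightarrow0\qquad\text{for every channel }T\ .
\end{equation}

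\subsection{No state is degenerate in all channels}\label{wilson}

Assume for now that some $x_i\neq\frac12$. We show that there are finitely many channels $T_k$ and a constant $c_0>0$ such that
\begin{equation}\label{gap}
\sum_kZ_{T_k}\ge c_0\qquad\text{for large }p\ .
\end{equation}
Together with~\eqref{BZ}, this gives $\|\tilde B\|\to0$, the desired contradiction.

Let $\iota:V_p(r)\to V_p(r,2,2)$ be the isometry that creates two spin $\frac12$ fields in the vacuum channel. Let $U(\gamma)$ be the unitary monodromy of the first of them along a loop $\gamma$. The Wilson loop
\begin{equation}\label{W}
W_\gamma=2\cos(\pi/p)\ \iota^\dagger U(\gamma)\,\iota
\end{equation}
has norm at most $2$. Up to a framing phase that tends to one, $-W_\gamma$ represents a knot in the Kauffman skein algebra of the punctured sphere at $A=-e^{i\pi/2p}$. If $\gamma$ is the cut $e$ of a channel, then $W_\gamma e_a=2\cos(\pi a_e/p)e_a$. Thus $Z_T=\prod_{\gamma\in T}(4-W_\gamma^2)$.

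Consider the $C^*$-algebra of bounded sequences of operators on $V_p(r)$, modulo sequences tending to zero. Let $\mathcal A$ be the unital subalgebra generated by the $W_\gamma$ for simple loops. Every link is a combination of multicurves with Laurent polynomial coefficients in $A$, and $A\to-1$. So the skein algebra at $A=-1$ maps to $\mathcal A$ with dense image. That skein algebra is commutative, and its characters are given by $W_\gamma\mapsto\tr\rho(\gamma)$ for semisimple $SL(2,\mathbb C)$ representations $\rho$ of the fundamental group~\cite{Bu,PS}.

Each point of the spectrum of $\mathcal A$ therefore defines such a $\rho$. All its traces lie in $[-2,2]$, so it is conjugate to an $SU(2)$ representation. Its boundary traces are $2\cos\pi x_i$. If every such $\rho$ admits a channel with no holonomy $\pm1$ on the cuts, then at each point of the spectrum some $Z_T$ is positive. The spectrum is compact, so a finite sum of the $Z_T$ is invertible in $\mathcal A$. This is~\eqref{gap}.

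To find the channel we pass to $SO(3)$. We have $g_1\cdots g_n=1$ with all $g_i\neq1$. The group generated by the $g_i$ has more than two elements, because some $x_i\ne\frac12$. For $n\ge4$ we show that two punctures can be replaced by a curve around them while keeping both properties. Induction then gives the channel.
\begin{itemize}
\item Suppose that $g_ig_{i+1}=1$ for all $i$. The group is then generated by $g_1$, and $g_1^2\neq1$. A curve around the first and third punctures has holonomy $g_1^2$, and $g_2$ still generates the group.
\item Otherwise we may assume, after cyclic relabelling, that $g=g_1g_2\neq1$. The curve around the first two punctures works unless $g=g_3=\dots=g_n$ is an involution. In that case $g_1,g_2\notin\{1,g\}$. Then $g_2g_3\neq1$, and the curve around the second and third punctures works, because $g_1$ and $g_4=g$ remain.
\end{itemize}

Finally, suppose that all $x_i=\frac12$. Replace the first field by two fields at $z_1$ and $z_1+\zeta$, with $x'=x''=\frac13$, $m'=m_1$, $m''=0$, and labels of allowed parity. The bound holds for this larger configuration. Compress its matrix to the labels $(r_1,s_1)$ on the curve around the two new points. The result is $\zeta^{h_1-h'-h''}(c_vB(z)+O(\zeta))$, where the bracket is holomorphic in $\zeta$. The fusion inequalities for $(\frac13,\frac13,\frac12)$ are strict, so $|c_v|$ has a non-zero limit. Cauchy's estimate in $\zeta$ then bounds $B(z)$. This completes the proof of proposition~\ref{bound}.

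\section{The tau function as a limit}

We prove proposition~\ref{local}. We fix a channel and an interior point $y\in\Delta$, and use the embeddings~\eqref{embed}. By appendix~A, the estimates~\eqref{cauchy} and~\eqref{decay} now hold in every channel with $S$ independent of $p$.

\subsection{Monodromy at large level}\label{monodromy}

Consider $su(2)$ blocks with one additional spin $\frac12$ field. A basis is obtained by attaching this field to an edge of the tree next to a vertex. The label between the attachment point and the vertex differs from the label of the edge by $\alpha=\pm1$. Transport along a loop is a finite product of three kinds of moves, whose coefficients are given in~\cite{MV} (see also~\cite{MP,De}).
\begin{enumerate}
\item Turning around the edge is diagonal in $\alpha$. At $A=e^{i\pi/2p}$, a half turn tends to $\alpha e^{i\pi\alpha y_e/2}$ and a full turn to $e^{i\pi\alpha y_e}$. On an external leg $y_e$ is replaced by $x_i$.
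\item Passing to another edge at the same vertex is an orthogonal $2\times2$ matrix in $\alpha$. Its entries are square roots of ratios of quantum integers, with signs that do not depend on the labels. They converge to functions of the three values $x_i$ or $y_e$ at that vertex.
\item Sliding to the other end of an internal edge replaces $(a_e,\alpha)$ by $(a_e+\alpha,-\alpha)$. Under~\eqref{embed}, the shift of $a_e$ is multiplication by $e^{i\alpha\eta_e/2}$.
\end{enumerate}
In the limit, the first two moves define a flat connection on each pair of pants, independent of $\eta$. The third glues these connections with the twists $\mathrm{diag}(e^{i\eta_e/2},e^{-i\eta_e/2})$. This is the construction of $\rho_{y,\eta}$ in section~\ref{tau}, and it fixes the origin of the angles. The result is unchanged by bounded shifts of $p$ or of the labels. Since $y$ is interior, the connection on each pair of pants is irreducible, so different $\eta\in\mathbb T^{n-3}$ give inequivalent connections.

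For two spin $\frac12$ fields at $w$ and $w'$, we fuse first $w'$ and then $w$ with $z_1$. The limiting space is $L^2(\mathbb T^{n-3})\otimes\mathbb C^2\otimes\mathbb C^2$. The monodromy of $w$ around $w'$ alone is $1+O(1/p)$. For the other loops we apply the moves above, treating $z_1$ and $w'$ as one puncture. This gives the strong limit
\begin{equation}\label{Ulimit}
U(\gamma)\longrightarrow\rho_{y,\eta}(\gamma)\otimes\mathbf 1\ .
\end{equation}
The isometry $\iota$ preserves the internal labels. It has two components, in which the label $r_1$ passes through $r_1\pm1$ and returns to $r_1$. Their squared moduli are $[r_1\pm1]/([2][r_1])\to\frac12$, where $[k]=\sin(\pi k/p)/\sin(\pi/p)$. We view $\mathbb C^2\otimes\mathbb C^2$ as the space of $2\times2$ matrices. After a constant unitary change of basis in the second factor,
\begin{equation}\label{iotalimit}
\iota\longrightarrow\mathbf 1/\sqrt2\ .
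\end{equation}
By~\eqref{W}, $W_\gamma$ then converges strongly to $\tr\rho_{y,\eta}(\gamma)$. All these matrices have bounded band width, so their adjoints converge strongly as well.

\subsection{The limit is a multiplication operator}

Let $B^+(z;w,w')$ be the matrix with two probes. The coefficients in~\eqref{series} are bounded by~\eqref{cauchy}. We pass to a subsequence along which they converge, for $B$ and $B^+$, at all fixed offsets from the base labels. By~\eqref{decay}, each column then converges in norm on the core, and by Vitali's theorem it converges everywhere. With the uniform bound, this gives strong limits $B_\infty$ and $B^+_\infty$, holomorphic in the positions.

Let $\gamma$ be a simple loop, and use a channel that has $\gamma$ as its cut $e$. Then
\begin{equation}
(W_\gamma B-BW_\gamma)_{a'a}=\Big(2\cos\frac{\pi a'_e}{p+1}-2\cos\frac{\pi a_e}p\Big)B_{a'a}\ .
\end{equation}
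The bracket is $O((1+|\delta|)/p)$. By~\eqref{decay} and Vitali's theorem, $\|W_\gamma B-BW_\gamma\|\to0$ for all $z$.

Hence $B_\infty$ commutes with multiplication by $\tr\rho_{y,\eta}(\gamma)$ for every simple $\gamma$. These real continuous functions determine the connection, so they separate the points of the torus. It follows that $B_\infty$ is multiplication by the bounded function $f(\eta;z)=B_\infty(z)1$.

\subsection{Normalisation}

On an internal edge, $a_e-ta'_e\to y_e+\delta_e$. The limit of~\eqref{series} is therefore
\begin{equation}\label{fourier}
f(\eta;z)=\sum_{\delta,N}\beta_{\delta,N}\,e^{i(\delta^0-\delta)\cdot\eta/2}\prod_eq_e^{\frac14(y_e+\delta_e)^2+N_e-H_e}\ .
\end{equation}
Here $\delta^0$ is the offset of the base labels, and $\delta_e$ has the parity of the sum of the $m_i$ beyond $e$. The number $|\beta_{\delta,0}|^2$ is the product of the constants~\eqref{C} with internal momenta $(y_e+\delta_e)/2$.

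On $\cM(\theta)$, the trace along the cut $e$ is $(-1)^{\delta_e}2\cos\pi y_e$. So the momenta $(y_e+\delta_e)/2$ run through one of the two cosets $\pm\sigma_e+\mathbb Z$. As $0<\sigma_e<\frac12$, exactly one of them has the smallest modulus $\sigma_e$. By~\eqref{cauchy}, the corresponding term dominates~\eqref{fourier} as all $q_e\to0$, uniformly in $\eta$. Its coefficient is non-zero because the fusion inequalities are strict. Thus $|f|^2$ has the asymptotics~\eqref{norm}. In particular $f(\eta;\cdot)$ does not vanish identically.

\subsection{The isomonodromy equations}

It remains to show that $f$ satisfies~\eqref{JMU}. We adapt the argument of~\cite{ILT}. Define the $2\times2$ matrix
\begin{equation}
\Phi(w)=\sqrt2\,(w-w')^{1/2}\,B^+_\infty(z;w,w')\,1\ .
\end{equation}
A holomorphic function with values in $L^2$ has a version that is holomorphic for almost every $\eta$. We may therefore argue at fixed $\eta$. The matrix $\Phi$ has three properties.

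\emph{Monodromy.} When $w$ encircles $z_i$, the level one block contributes the sign $(-1)^{m_i}$. By~\eqref{Ulimit}, $\Phi$ has the monodromy $\rho_{y,\eta}$, regarded as a point of $\cM(\theta)$ and acting from the left.

\emph{Behaviour at $z_i$.} At finite $p$, $B^+$ is a sum of two terms, in which the probe and the field at $z_i$ fuse to $(r_i,s_i\pm1)$. Each is a power of $w-z_i$ times a holomorphic function. The exponents tend to $(\theta_i\mp\frac12)^2-\theta_i^2-\frac14=\mp\theta_i$. The two terms are selected by the spectral projectors of the monodromy. These converge, because the two eigenvalues stay distinct. So the holomorphic factors converge on a small circle, and inside it by the maximum principle. In an eigenbasis of $M_i$, the rows of $\Phi$ are thus $(w-z_i)^{\pm\theta_i}$ times holomorphic functions. The same holds at $\infty$ in the coordinate $1/w$.

\emph{Behaviour at $w'$.} With $h=h_{12}$, and up to a constant phase, the operator product of the probes is
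\begin{equation}
B^+=(w-w')^{-2h}\,\iota\Big(1+\frac{2h}c(w-w')^2\,\mathsf T(w')+\dots\Big)B+(w-w')^{h_{13}-2h}B^\perp\ ,
\end{equation}
where
\begin{equation}
\mathsf T(w)=\sum_{i<n}\Big(\frac{h_i}{(w-z_i)^2}+\frac{\partial_{z_i}}{w-z_i}\Big)\ .
\end{equation}
The operator $B^\perp$ is holomorphic at $w=w'$, and $\iota^\dagger B^\perp=0$. The two terms converge separately, as before. We have $h\to\frac14$, $h_{13}\to1$ and $c\to1$. By~\eqref{iotalimit}, $\Phi$ is holomorphic at $w'$, with
\begin{equation}\label{OPE}
\Phi(w')=f\,\mathbf 1\ ,\qquad\tr\Phi(w)=2f+(w-w')^2\,\mathsf T(w')f+O\big((w-w')^3\big)\ .
\end{equation}

Where $f\neq0$, put $Y=\Phi/f$. Its determinant is single valued and holomorphic on the whole sphere, so it equals $\det Y(w')=1$. The holomorphic factors at the $z_i$ are therefore invertible. Hence $A(w)=Y^{-1}\partial_wY$ is traceless and rational, with simple poles whose residues have eigenvalues $\pm\theta_i$. This is the Fuchsian system of section~\ref{tau}. It is unique up to conjugation, since the quotient of two such solutions is holomorphic on the sphere.

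From $Y(w')=\mathbf 1$ we get $\tr Y=2+\frac12(w-w')^2\tr A(w')^2+\dots$. Comparison with~\eqref{OPE} gives
\begin{equation}
\mathsf T(w')f=\tfrac12\tr A(w')^2\,f\ .
\end{equation}
The residue at $w'=z_i$ is equation~\eqref{JMU}. This proves proposition~\ref{local}.

\section{Special functions}

In terms of Barnes' $G$-function, $\Xi(u)=G(1+u)G(1-u)$. This function is even and entire, is positive for $-1<u<1$, and vanishes only at non-zero integers. From $G(1+u)=\Gamma(u)G(u)$ one finds
\begin{equation}\label{Xishift}
\Xi(u+1)=-\frac{\sin\pi u}\pi\,\Gamma(1+u)^2\,\Xi(u)\ ,\qquad\Xi(u+1)\,\Xi(u-1)=-u^2\,\Xi(u)^2\ .
\end{equation}

We now show that $C\ge0$ where $P=1$. By continuity it suffices to consider interior points of this region. There
\[
\cos2\pi\theta_3=\cos2\pi\theta_1\cos2\pi\theta_2-\sin2\pi\theta_1\sin2\pi\theta_2\cos\varphi
\]
for some $0<\varphi<\pi$. Shifting $\theta_1$ and $\theta_2$ by $\frac12$ preserves $P$. By~\eqref{Xishift}, it multiplies $C$ by a positive number times
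\begin{equation}
\frac{\sin\pi(\theta_1+\theta_2+\theta_3)\,\sin\pi(\theta_1+\theta_2-\theta_3)}{\sin2\pi\theta_1\,\sin2\pi\theta_2}=\frac{1-\cos\varphi}2>0\ .
\end{equation}
Such shifts of pairs, together with sign changes, bring all $\theta_i$ into $(0,\frac12)$. There $P=1$ implies that all arguments of $\Xi$ in~\eqref{C} lie in $[-1,1]$, and the claim follows.

\end{document}
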